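\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\m{\mathfrak m}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\FF{\mathbb F}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Ker{\mathrm{Ker}}
\def\Cok{\mathrm{Coker}}
\def\rank{\mathrm{rank}}
\def\tac{\textup{(tac)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Acyclic complexes over toric rings]{Acyclic complexes of projective modules over toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pairs $(k,d)$ for which the dual of an acyclic complex of finitely generated projective modules is acyclic over every $d$-dimensional normal toric ring over the field $k$.
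This happens exactly when $d\le 2$, or $d=3$ and $k$ is algebraic over a finite field.
The counterexamples are an abelian quotient singularity of dimension three and, over an arbitrary field, a toric ring of dimension four carrying a periodic acyclic complex whose dual is nowhere exact.
\end{abstract}

\vspace{12pt}
{\bf Contents}
\begin{enumerate}
\item[$1$] Introduction
\item[$2$] Preliminaries on reduction and lifting
\item[$3$] Complexes over a ring with a symmetric map
\item[$4$] Toric rings of dimension at most three
\item[$5$] A quotient singularity of dimension three
\item[$6$] A periodic complex in dimension four
\item[$7$] Proof of the main theorem
\item[$8$] Applications
\end{enumerate}

\section{Introduction}

The subject of this paper is the duality $X\mapsto X^*=\Hom_R(X,R)$ for unbounded complexes of finitely generated projective modules over a commutative Noetherian ring $R$.
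Following \cite{KLOT}, we say that $R$ satisfies \tac{} if $X^*$ is acyclic whenever $X$ is.
Since $X^{**}\cong X$, the two conditions are then equivalent.

The main theorem of Yoshino \cite{Y} asserts that every generically Gorenstein ring satisfies \tac.
In this generality the assertion is false, as Kimura, Lyle, Otake and Takahashi have shown \cite{KLOT}.
So an improvement has to say over which rings it holds.
We answer this for toric rings, in every dimension and over every field.

\begin{theorem}[See \S\ref{sec:main}]\label{main}
The following conditions are equivalent for a field $k$ and an integer $d\ge0$.
\begin{enumerate}
\item Every $d$-dimensional toric ring over $k$ satisfies \tac.
\item Either $d\le2$, or $d=3$ and $k$ is algebraic over a finite field.
\end{enumerate}
\end{theorem}

Here a \emph{toric ring} is the semigroup ring $k[\Gamma]$ of a normal affine semigroup $\Gamma$.
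Such a ring is a Cohen--Macaulay normal domain, so in particular it is generically Gorenstein.

The counterexamples of \cite{KLOT} include Cohen--Macaulay factorial local domains with isolated singularities.
They are built from the Artinian example of Jorgensen and \c{S}ega \cite{JS}, over a field that is not algebraic over a finite field.
Lyle \cite[\S2]{L} records as open whether an excellent generically Gorenstein ring can fail \tac.
Hughes, Jorgensen and \c{S}ega \cite{HJS} found a periodic acyclic complex with nowhere exact dual over an Artinian ring with $\m^3=0$, and their example exists over finite fields (see \cite[\S4]{L}).
Thus neither a finite residue field nor periodicity is enough for the conclusion in general.
For toric threefolds each of them is enough.

\begin{theorem}[See \S\ref{sec:toric}]\label{positive}
Let $R$ be a toric ring over $k$ of dimension at most three, and $X$ an acyclic complex of finitely generated projective $R$-modules.
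Then $H^i(X^*)=0$ for $i\ll0$.
Moreover $X^*$ is acyclic in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim R\le2$;
\item[(b)] $k$ is algebraic over a finite field;
\item[(c)] the ranks of the modules $X^i$ are bounded;
\item[(d)] the singular locus of $R$ is finite.
\end{enumerate}
\end{theorem}

The negative half of Theorem \ref{main} comes from two explicit rings.

\begin{theorem}[See \S\ref{sec:three} and \S\ref{sec:four}]\label{negative}\
\begin{enumerate}
\item Suppose that $k$ is not algebraic over a finite field. Over
$$R_3=k[x^5,\,y^{10},\,z^{10},\,y^5z^5,\,xy^2z^6,\,xy^7z,\,x^2y^4z^2,\,x^3yz^3],$$
which is the ring of invariants of a diagonal action of $\boldsymbol\mu_5\times\boldsymbol\mu_{10}$ on $k[x,y,z]$, there is an acyclic complex $X$ of finitely generated free modules with $H^i(X^*)=0$ for $i\le0$ and $H^1(X^*)\ne0$.
\item For every field $k$ there are a four-dimensional toric ring $R_4$ over $k$ and an acyclic complex $X$ of finitely generated free $R_4$-modules, periodic of period two, with $H^i(X^*)\ne0$ for all $i\in\Z$.
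\end{enumerate}
\end{theorem}

The key to Theorem \ref{positive} is the symmetry of the map from the canonical module to the ring that a canonical ideal provides.
We show in \S\ref{sec:symmetric} that, over a suitable Artinian ring, this symmetry produces two commuting operators on $X\otimes k$, and that their common kernel controls the exactness of $X^*$.
A count of lattice points in \S\ref{sec:toric} shows that this argument applies to every toric threefold for which there is something to prove.
The examples are verified in \S\ref{sec:three} and \S\ref{sec:four} by multiplying $2\times2$ matrices over Artinian reductions.

Two consequences are proved in the last section.

\begin{corollary}\label{cor1}
Let $R$ be a toric ring of dimension at most three satisfying \textup{(a)}, \textup{(b)} or \textup{(d)}.
A finitely generated $R$-module $M$ with $\Ext^{>0}_R(M,R)=0$ is totally reflexive.
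On the other hand, if $k$ is not algebraic over a finite field, then some finitely generated $R_3$-module $M$ has $\Ext^{>0}_{R_3}(M,R_3)=0$ and is not reflexive.
\end{corollary}

\begin{corollary}\label{cor2}
The ring $R_3$ satisfies \tac{} if and only if $k$ is algebraic over a finite field.
The condition \tac{} is preserved neither by extension of the base field nor by localization.
\end{corollary}

\section{Preliminaries on reduction and lifting}

Complexes are indexed cohomologically.
A complex $X$ of finitely generated free modules over a local ring $(R,\m)$ is \emph{minimal} if $d(X)\subseteq\m X$.
Every complex of finitely generated free $R$-modules is the direct sum of a minimal one and a contractible one.

It is shown in \cite[\S2]{KLOT} that, for local rings, \tac{} is unaffected by factoring out a regular element.
We need the following two versions for individual complexes.

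\begin{lemma}\label{reduce}
Let $(R,\m)$ be local, $x\in\m$ a non-zero divisor, and $X$ a complex of finitely generated free $R$-modules.
If $X$ is acyclic, so is $X/xX$.
If the $R/xR$-dual of $X/xX$ is exact in degree $i$, then $H^i(X^*)=0$.
\end{lemma}

\begin{proof}
The dual of $X/xX$ is $X^*/xX^*$.
Both claims follow from the long exact sequences for multiplication by $x$ and Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lift}
Let $x$ be a non-zero divisor of a ring $R$, and $Y$ a complex of finitely generated free $R/xR$-modules with $R/xR$-dual $Y^*$.
There is a complex $X$ of finitely generated free $R$-modules such that
$$H^i(X)\cong H^i(Y),\qquad H^i(X^*)\cong H^{i-1}(Y^*)\qquad(i\in\Z).$$
If $Y$ has period two, then $X$ can be taken to have period two.
\end{lemma}

\begin{proof}
We use the operator of Eisenbud \cite{E}.
Lift $Y$ to a graded free $R$-module $F$ with an endomorphism $\partial$ of degree one, periodically if $Y$ is periodic.
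Write $\partial^2=xt$; then $t\partial=\partial t$. Set
$$X^i=F^i\oplus F^{i+1},\qquad d(u,w)=(\partial u+xw,\,-tu-\partial w).$$
Then $d^2=0$, and $(u,w)\mapsto u \bmod x$ is a surjective chain map $X\to Y$.
Its kernel is acyclic, because a cycle $(xu,w)$ satisfies $w=-\partial u$ and therefore equals $d(0,u)$.
After interchanging the two summands, $X^*$ is the same construction applied to $(F^*,-\partial^*)$, shifted by one.
\end{proof}

\begin{definition}
Let $A=k\oplus A_1\oplus A_2$ be a graded $k$-algebra with $\dim A_1=e$ and $\dim A_2=e-1$.
A $b\times b$ matrix $\varphi$ with entries in $A_1$ is {\bf full} if $\varphi(A_1^b)=A_2^b$.
\end{definition}

\begin{lemma}\label{full}
Assume $e\ge3$, and let $\varphi,\psi$ be $2\times2$ matrices with entries in $A_1$ such that $\psi\varphi=0$.
Then $A^2\xrightarrow{\varphi}A^2\xrightarrow{\psi}A^2$ is exact if and only if $\varphi$ and $\psi$ are both full.
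\end{lemma}

\begin{proof}
Exactness in degree two means that $\varphi$ is full.
Exactness in degree one forces the kernel of $\psi$ on $A_1^2$ to have dimension at most two, which means that $\psi$ is full.
Conversely, a full matrix has $k$-linearly independent columns, since otherwise the image of $A_1^2$ would have dimension at most $e<2(e-1)$.
This gives exactness in degree zero, and a dimension count gives it in degree one.
\end{proof}

\section{Complexes over a ring with a symmetric map}\label{sec:symmetric}

In this section $k$ is an infinite field, and $(A,\m)$ is a finite-dimensional local $k$-algebra with residue field $k$.
We assume that $A$ is not Gorenstein and that $\m^3=0\ne\m^2$.
Choosing a complement $A_1$ of $A_2=\m^2$ in $\m$ makes $A$ graded.
Put $e=\dim A_1$ and $E=\Hom_k(A,k)$.

We rely on the following structure theorem of Christensen and Veliche.

\begin{theorem}[{\cite[Theorems A and B]{CV}}]\label{CV}
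Let $X$ be a non-zero minimal acyclic complex of finitely generated free $A$-modules, and put $Z^n=\Ker\, d^n$.
Then $(0:\m)=\m^2$ and $\dim A_2=e-1$.
Moreover there is an integer $b>0$ for which one of the following holds.
\begin{enumerate}
\item[(I)] For all $n$, we have $\rank\,X^n=b$ and $k$ is not a direct summand of $Z^n$.
\item[(II)] The same is true for $n\gg0$, while $\rank\,X^n\to\infty$ as $n\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{definition}
An $A$-linear map $\theta:E\to A$ is {\bf symmetric} if $\theta(\xi)\eta=\theta(\eta)\xi$ for all $\xi,\eta\in E$.
We call it {\bf admissible} if it is symmetric, $\theta(E)\subseteq\m$, and the induced map $E/\m E\to\m/\m^2$ is injective.
\end{definition}

Symmetric maps of this kind appear in the study of Gorenstein colength; see \cite{An}.

\begin{theorem}\label{artinian}
Suppose that $A$ has an admissible map, and let $X$ be an acyclic complex of finitely generated free $A$-modules.
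Then $H^i(X^*)=0$ for $i\ll0$.
If the ranks of the $X^i$ are bounded, or if $k$ is algebraic over a finite field, then $X^*$ is acyclic.
\end{theorem}

\begin{proof}
We may assume that $X$ is minimal and non-zero, so Theorem \ref{CV} applies.
Put $V_n=X^n\otimes_Ak$, and let $\varphi_n:V_n\to V_{n+1}\otimes A_1$ be the linear part of $d^n$.

\medskip\noindent
(1st step): There is $n_0$, with $n_0=-\infty$ in case (I), such that for $n\ge n_0$ the spaces $V_{n-1},V_n,V_{n+1}$ have dimension $b$ and the sequence
\begin{equation}\label{strand}
0\to V_{n-1}\xrightarrow{\varphi_{n-1}}V_n\otimes A_1\xrightarrow{\varphi_n}V_{n+1}\otimes A_2\to0
\end{equation}
is exact.

Indeed $\m^2X^n\subseteq Z^n\subseteq\m X^n$.
If $k$ is not a summand of $Z^n$, no socle element is a minimal generator of $Z^n$, and hence $\m Z^n=\m^2X^n$.
This says that $\varphi_{n-1}$ is full.
It also identifies $V_{n-1}\cong Z^n/\m Z^n$ with $Z^n/\m^2X^n$, which is the kernel of $\varphi_n$ on $V_n\otimes A_1$.

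\medskip\noindent
(2nd step): We construct two commuting operators.

As $(0:\m)=A_2$, we have $E/\m E=A_2^*$.
The admissible map therefore identifies $A_2^*$ with a hyperplane $W\subset A_1$; let $\iota:W\to A_2^*$ be the inverse.
Set $c(a,a',w)=\iota(w)(aa')$ for $a,a'\in A_1$ and $w\in W$.
Evaluating $\theta(\xi)\eta=\theta(\eta)\xi$ at $a$ gives $c(a,w,w')=c(a,w',w)$.
Choose $x\in A_1\setminus W$.
Putting $c(x,x,x)=0$, we can extend $c$ to a symmetric trilinear form on $A_1$.
By construction,
\begin{equation}\label{detect}
\textstyle\sum_i a_ia_i'=0\text{ in }A_2\iff\sum_ic(a_i,a_i',w)=0\text{ for all }w\in W.
\end{equation}
We also evaluate $c$ on matrices with entries in $A_1$, multiplying the coefficient matrices in their natural order.

Let $\lambda\in A_1^*$ have kernel $W$ and $\lambda(x)=1$. Define
$$M=\lambda(\varphi_n):V_n\to V_{n+1},\qquad N=c(\varphi_{n+1},\varphi_n,x):V_n\to V_{n+2}.$$
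Since $\varphi_{n+1}\varphi_n=0$, we get from \eqref{detect} that
\begin{equation}\label{N}
c(\varphi_{n+1},\varphi_n,a)=\lambda(a)N\qquad(a\in A_1).
\end{equation}
Consequently $NM=c(\varphi_{n+2},\varphi_{n+1},\varphi_n)=MN$.
Thus $V=\bigoplus_{n\ge n_0}V_n$ is a graded module over the polynomial ring $k[M,N]$.

\medskip\noindent
(3rd step): $V_{n+2}=MV_{n+1}+NV_n$ for $n\ge n_0$.

Let $z\in V_{n+2}^*$ satisfy $zM=zN=0$.
Then $u=z\varphi_{n+1}$ lies in $V_{n+1}^*\otimes W$, so through $\iota$ it is a linear form on $V_{n+1}\otimes A_2$.
Its value on $\varphi_n(v\otimes a)$ is $c(u,\varphi_nv,a)=\lambda(a)zNv=0$, by \eqref{N}.
As $\varphi_n$ is full, $u=0$.
As $\varphi_{n+1}$ is full, $z\varphi_{n+1}=0$ forces $z=0$.

\medskip\noindent
(4th step): If $n\ge n_0$ and the transpose ${}^t\varphi_n$ is not full, then some non-zero $v\in V_{n-1}$ satisfies $Mv=Nv=0$.

A non-zero linear form on $V_n^*\otimes A_2$ that vanishes on the image of ${}^t\varphi_n$ is a non-zero element $u\in V_n\otimes W$ with $c(\varphi_n,u,a)=0$ for all $a\in A_1$.
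Taking $a\in W$ and using \eqref{detect}, we see that $\varphi_nu=0$.
By \eqref{strand}, $u=\varphi_{n-1}v$ for some $v\ne0$.
Now $Mv=0$ because $u\in V_n\otimes W$, and $Nv=c(\varphi_n,u,x)=0$.

\medskip\noindent
(5th step): The matrix ${}^t\varphi_n$ is full for $n\gg0$, and in case (I) it is full for all $n$.

In case (II) the module $V$ is finitely generated by the 3rd step.
Hence its socle is finite-dimensional, and the 4th step applies.

In case (I) the 3rd step says that the graded dual $\bigoplus_nV_n^*$ has zero socle.
Fix $n$ and consider the submodule generated by $V_{n+2}^*$.
It has finitely many associated primes, and none of them contains $(M,N)$.
So each of them contains $N-tM^2$ for at most one $t\in k$.
Since $k$ is infinite, some $N-tM^2$ maps $V_{n+2}^*$ injectively, hence bijectively, to $V_n^*$.
Then $N-tM^2:V_n\to V_{n+2}$ is bijective, so $V_n$ contains no non-zero socle element.
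The 4th step applies again.

\medskip\noindent
(6th step): We finish the proof.

Let $n\ge n_0$ and suppose that ${}^t\varphi_n$ is full.
Its columns are linearly independent, because $\varphi_n$ is full.
Hence the image of $(d^n)^*$ has length at least $b+b(e-1)=be$, which is half the length of $A^b$.
By the 5th step, $X^*$ is exact at $(X^n)^*$ for $n\gg0$, and it is exact everywhere in case (I).
If the ranks are bounded, we are in case (I).

It remains to exclude case (II) when $k$ is algebraic over a finite field.
The following finiteness argument is also used by Lyle \cite[\S4]{L}.
For large $m$, the complex $\cdots\to(X^{m+1})^*\to(X^m)^*$ is a minimal free resolution of $L=\Cok\,(d^m)^*$, and all its ranks equal $b$.
Both $A$ and $L$ are defined over a finite subfield of $k$, and so a minimal free resolution of $L$ can be chosen over a finite ring.
That ring has only finitely many $b\times b$ matrices.
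Therefore $\Cok\,(d^i)^*\cong\Cok\,(d^j)^*$ for some $m\le i<j$.
Dualizing gives $Z^i\cong Z^j$.
But $Z^i$ is the $(j-i)$th syzygy of $Z^j$, so $Z^j$ has bounded Betti numbers.
These Betti numbers are the ranks of the $X^n$ with $n<j$, which contradicts (II).
\end{proof}

\section{Toric rings of dimension at most three}\label{sec:toric}

Let $\Gamma$ be a positive normal affine semigroup of rank $d$, with cone $\sigma$ and lattice $\Z\Gamma=\Z^d$.
Its \emph{Hilbert basis} is its minimal generating set.
We shall use the following known facts.
\begin{enumerate}
\item[(F1)] The ring $k[\Gamma]$ is Cohen--Macaulay and is a direct summand of a polynomial ring containing it \cite{Ho}. The monomials in the interior of $\sigma$ span a canonical ideal \cite[Theorem 6.3.5]{BH}.
\item[(F2)] If an ideal $J$ of a regular ring is generated by $d\ge1$ elements, then the integral closure of $J^d$ is contained in $J$ \cite{LS}.
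\item[(F3)] If $d=3$, then $\sigma$ has a triangulation into cones, each of which is spanned by a basis of $\Z^3$ consisting of elements of the Hilbert basis \cite{S}.
\end{enumerate}

Assume that $k$ is algebraically closed, and let $(R,\m)$ be the localization of $k[\Gamma]$ at its monomial maximal ideal.
Let $J$ be generated by $d$ general linear combinations of the monomials in the Hilbert basis, and set $A=R/J$.
The generators of $J$ form a regular sequence, and $J$ is a reduction of $\m$.
Hence the length of $A$ is the multiplicity $e(R)$.
By (F1), $R$ is a direct summand of a regular ring, and so (F2) gives
\begin{equation}\label{BS}
\m^d\subseteq J\qquad(d\ge1).
\end{equation}

\begin{proposition}\label{count}
Let $d=3$.
Suppose that $A$ is not Gorenstein, that $\m^2A\ne0$, and that $A$ has a non-zero minimal acyclic complex of finitely generated free modules.
Then $A$ has an admissible map, and the singular locus of $k[\Gamma]$ is infinite.
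\end{proposition}

\begin{proof}
Let the Hilbert basis have $\rho$ elements in the interior of $\sigma$ and $\beta\ge3$ elements on the boundary.
The embedding dimension of $A$ is $e=\rho+\beta-3$.
By Theorem \ref{CV}, we have $e(R)=2e$, and $R$ has type $e-1$.

Let $\tau$ be the number of maximal cones in a triangulation as in (F3).
Euler's formula for a triangulated polygon gives $\tau\le2\rho+\beta-2$.
Every element of $\Gamma$ is a non-negative integral combination of the three generators of one of these cones.
If the coefficients have sum at least $n$, the corresponding monomial lies in $\m^n$.
Thus $R/\m^n$ has length at most $\tau\binom{n+2}{3}$, and $e(R)\le\tau$. We obtain
$$2(\rho+\beta-3)\le2\rho+\beta-2.$$
So $\beta\le4$, that is, $\rho\ge e-1$.

Let $I\subset R$ be the canonical ideal of (F1); it is minimally generated by $e-1$ elements.
The $\rho$ interior elements of the Hilbert basis lie in $I$ and are linearly independent modulo $\m^2$.
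Hence $\rho=e-1$ and $\beta=4$, and these elements generate $I$.
They remain independent modulo $\m^2+J$, since $J$ is general and $\beta\ge3$.
The inclusion $I\subset R$ induces a map $\theta:E\cong I/JI\to A$.
It is symmetric because $uw=wu$ for $u,w\in I$.
Thus $\theta$ is admissible.

Now assume that the singular locus is finite.
Since $\beta=4$, the cone $\sigma$ has three or four extreme rays.
Let $u',u,u''$ be the primitive generators of three consecutive rays, and suppose that the two faces containing $u$ contain no other elements of the Hilbert basis.
Then the images of $u'$ and $u''$ in $\Z^3/\Z u$ are primitive, and they span the image of $\sigma$.
Regularity along the one-dimensional torus orbit belonging to $u$ means that these images form a basis.
So $u',u,u''$ is a basis of $\Z^3$.

If there are three rays, one of them satisfies this supposition, and $\Gamma\cong\N^3$.
If there are four rays $u_1,\dots,u_4$ in cyclic order, all of them satisfy it.
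Then any three of the $u_i$ form a basis, so the $u_i$ generate $\Gamma$ and the relation among them is $u_1+u_3=u_2+u_4$.
In both cases $R$ is Gorenstein, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The hypotheses persist when we pass to the algebraic closure of $k$, and the conclusions descend.
So we assume that $k$ is algebraically closed.

It suffices to examine $X^*$ at each maximal ideal.
Near a closed point, the toric variety is the product of a torus and $\mathrm{Spec}\,k[\Gamma]$ for a positive normal semigroup $\Gamma$, and the point lies over the vertex of the second factor.
The rank $d$ of $\Gamma$ is at most three.
It equals three for at most one closed point, and in that case $k[\Gamma]$ is the given ring.
By Lemma \ref{reduce} we may factor out local coordinates of the torus, and then the ideal $J$.
Thus we may replace the ring by $A$, which satisfies $\m^3A=0$ by \eqref{BS}.
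We may also discard the contractible part of $X$.

If $A$ is Gorenstein or $X=0$, then $X^*$ is acyclic.
Suppose that $\m^2A=0$ and that $A$ is not Gorenstein, so that its embedding dimension $e$ is at least two.
Exactness gives $\rank\,X^n=e\cdot\rank\,X^{n+1}$ for all $n$, which forces $X=0$.
By \eqref{BS} this settles all points with $d\le2$, and proves (a).

In the remaining case the hypotheses of Proposition \ref{count} hold.
That proposition excludes (d), and it allows us to apply Theorem \ref{artinian}, which gives the other assertions.
\end{proof}

\section{A quotient singularity of dimension three}\label{sec:three}

We prove Theorem \ref{negative}(1).
Let $R$ be the subring of $k[x,y,z]$ spanned by the monomials $x^iy^jz^l$ with
$$j\equiv2i\pmod 5,\qquad 2i+j+l\equiv0\pmod{10}.$$
It is a toric ring, and it is the ring of invariants of $\boldsymbol\mu_5\times\boldsymbol\mu_{10}$.
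The elements $x^5,y^{10},z^{10}$ form a regular sequence on $R$.
The quotient $A$ has a basis consisting of the ten such monomials with $i<5$ and $j,l<10$.
These are $1$, the five monomials
$$B=y^5z^5,\quad P=xy^2z^6,\quad Q=xy^7z,\quad S=x^2y^4z^2,\quad T=x^3yz^3,$$
and the four monomials
\begin{equation}\label{products}
BS=PQ,\qquad BT=PS,\qquad PT,\qquad S^2=QT.
\end{equation}
In particular $R=R_3$.
Every product of two of $B,P,Q,S,T$ not listed in \eqref{products} is zero in $A$.
Grading by $(2i+j+l)/10$, we see that $A$ has Hilbert function $(1,5,4)$.

\begin{lemma}\label{full3}
Let $\varepsilon=\pm1$ and $\alpha,\alpha',v\in k$ with $\alpha\alpha'\ne0$. The matrix
$$\begin{pmatrix}\alpha B+\varepsilon T&P\\ vS&\alpha'B+\varepsilon T\end{pmatrix}$$
is full if and only if $v\ne\varepsilon\alpha$.
Its transpose is full if and only if $v\ne\varepsilon\alpha'$.
\end{lemma}

\begin{proof}
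Writing columns as pairs, the matrix acts on a basis of $A_1^2$ as follows:
$$
\begin{array}{lll}
(Q,0)\mapsto(\varepsilon S^2,0),&(0,P)\mapsto(0,\varepsilon PT),\\
(P,0)\mapsto(\varepsilon PT,vBT),&(0,B)\mapsto(0,\varepsilon BT),&(0,T)\mapsto(PT,\alpha'BT),\\
(B,0)\mapsto(\varepsilon BT,vBS),&(T,0)\mapsto(\alpha BT,0),&(0,S)\mapsto(BT,\alpha'BS),\\
(S,0)\mapsto(\alpha BS,vS^2),&(0,Q)\mapsto(BS,\varepsilon S^2).
\end{array}
$$
The images in the first three lines span a complement of $\langle(BS,0),(0,S^2)\rangle$ in $A_2^2$.
Those in the last line span this plane exactly when $v\ne\varepsilon\alpha$.
After interchanging the two coordinates, the transpose has the same form, with $\alpha$ and $\alpha'$ interchanged.
\end{proof}

As in \cite{JS}, we now use a family of $2\times2$ matrices with a non-recurring parameter.
Put $\gamma=2$ if $k$ has characteristic zero, and otherwise let $\gamma\in k$ be transcendental over the prime field.
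Define $f_0=0$, $f_1=1$ and $f_{n+1}=\gamma f_n-f_{n-1}$.
In the first case $f_n=n$, and in the second $f_n$ is a monic polynomial in $\gamma$.
So $f_n\ne0$ for $n\ge1$.
The non-zero elements $\eta_n=f_{n+1}/f_n$ satisfy
$$\eta_1=\gamma,\qquad\eta_{n+1}=\gamma-\eta_n^{-1}.$$
For $n\ge1$, set $\varepsilon=(-1)^n$ and
$$\varphi_n=\begin{pmatrix}\eta_nB+\varepsilon T&P\\ \varepsilon(\eta_n-\eta_{n+1})S&\eta_n^{-1}B+\varepsilon T\end{pmatrix}.$$
Using \eqref{products} and the identity $\eta_{n+1}-\eta_{n+2}=\eta_{n+1}^{-1}-\eta_n^{-1}$, one checks that $\varphi_{n+1}\varphi_n=0$.

By Lemma \ref{full3}, every $\varphi_n$ is full, because $\eta_{n+1}\ne0$.
The transpose ${}^t\varphi_n$ is full if and only if $\eta_n-\eta_{n+1}\ne\eta_n^{-1}$, that is, $\eta_n\ne\gamma$.
This fails for $n=1$.
It holds for $n\ge2$, since then $\eta_n=\gamma-\eta_{n-1}^{-1}$.

Put $Y^n=A^2$ and $d^n=\varphi_n$ for $n\ge1$, and continue to the left by a free resolution of $\Ker\,\varphi_1$.
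By Lemma \ref{full}, the complex $Y$ is acyclic, $H^i(Y^*)=0$ for $i\le-3$, and $H^{-2}(Y^*)\ne0$.
Three applications of Lemma \ref{lift} give the required complex over $R_3$.\qed

\section{A periodic complex in dimension four}\label{sec:four}

We prove Theorem \ref{negative}(2).
For $(x,y)\in\Z^2$ put $\|(x,y)\|=\max\{|x|,|y|,|x-y|\}$.
We define $R_4=k[\Gamma]$, where
$$\Gamma=\{(x,y,w,h)\in\Z^4\mid\ \|(x,y)\|\le w,\ \ h\ge0,\ \ x+y\equiv w\equiv h \!\!\pmod 2\}.$$
This is a positive normal semigroup of rank four, graded by $(w+h)/2$.

If $k'$ is a finite extension of $k$, then $k'[\Gamma]$ is a free $R_4$-module of finite rank, and $\Hom_{R_4}(k'[\Gamma],R_4)\cong k'[\Gamma]$ as $k'[\Gamma]$-modules.
By restriction of scalars, it is therefore enough to construct the complex after a finite extension of $k$.
So we may choose $\mu\in k\setminus\{0,1,-1\}$ and $s\in k\setminus\{0\}$ such that the elements
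$$r=\frac{\mu+s}{1+\mu s},\qquad \kappa=\frac{\mu}{s}$$
are defined and satisfy
\begin{equation}\label{generic}
r\ne0,\qquad r^2\ne1,\qquad r^2\ne\kappa^2,\qquad\kappa\ne1.
\end{equation}
Indeed, for a given $\mu$ these conditions exclude only finitely many values of $s$.

Let $D$ be the monomial $(0,0,0,2)$.
The ring $R_4/DR_4$ has a basis of monomials with $h\in\{0,1\}$.
In degree $n$ they correspond to the \emph{even} points ($x+y$ even) of norm at most $2n$ and the \emph{odd} points of norm at most $2n-1$.
The product of two odd monomials is zero, and all other products are given by adding points.
There are $6n^2+4n+1$ even and $6n^2-2n$ odd monomials of degree $n$.
So the Hilbert series of $R_4/DR_4$ is $(1+12t+11t^2)/(1-t)^3$.
We name the monomials of degree one as follows:
\begin{gather*}
o=(0,0),\qquad v_1,\dots,v_6=(2,0),\,(2,2),\,(0,2),\,(-2,0),\,(-2,-2),\,(0,-2),\\
n_1,\dots,n_4=(1,1),\,(-1,-1),\,(-1,1),\,(1,-1),\\
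P=(1,0),\quad B=(-1,0),\quad f=(0,1),\quad g=(0,-1).
\end{gather*}
Set
$$A=R_4/(D,\ v_4-v_1,\ v_5-\mu v_3,\ v_6-v_2),$$
and write $c,T,S$ for the images of $v_1,v_2,v_3$.
Thus $v_1,\dots,v_6$ become $c,T,S,c,\mu S,T$.

\begin{lemma}\label{table}
The four elements defining $A$ form a regular sequence, and $A$ has Hilbert function $(1,12,11)$.
With $q=T^2$, $z=n_4T$ and $z'=n_1T$, the elements
$$q,\ z,\ z',\quad BS,\ PT,\ Bo,\ Bc,\quad fS,\ fT,\ gS,\ gT$$
form a basis of $A_2$.
Multiplication by $S,T,B,P$ on $A_1$ is given by the following table.
$$
\begin{array}{c|cccccccc|cccc}
 &S&T&o&c&n_1&n_2&n_3&n_4&B&P&f&g\\ \hline
S&q/\mu&0&0&0&0&z&z'/\mu&0&BS&0&fS&gS\\
T&0&q&0&0&z'&0&0&z&0&PT&fT&gT\\
B&BS&0&Bo&Bc&gS&\mu fS&gT&fT&0&0&0&0\\
P&0&PT&Bc&Bo&gT&fT&gS&\mu fS&0&0&0&0
\end{array}
$$
\end{lemma}

\begin{proof}
The relations $o^2=v_iv_{i+3}$ and $ov_i=v_{i-1}v_{i+1}$ (indices modulo six) give
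\begin{gather*}
o^2=c^2=\mu ST=ST,\qquad oc=T^2=\mu S^2,\\
oT=cS=\mu cS,\qquad cT=oS=\mu oS.
\end{gather*}
Since $\mu\ne1$, all these products vanish except $oc=T^2=\mu S^2=q$.
In particular every $v_i$ is nilpotent in $A$.
As $D$ and the $v_i$ span the extreme rays of the cone, the four linear forms are a system of parameters.
By (F1) they form a regular sequence, and the Hilbert function follows.

Next, $A_2$ is spanned by the products of $o,c,S,T$ with monomials of degree one.
To see this, let $\|p\|\le w$ with $w\in\{3,4\}$.
Write $2p=av_i+bv_{i+1}$ with non-negative integers $a,b$, so that $a+b=\|p\|$.
If $\|p\|\le w-2$, the monomial is divisible by $o$.
If $a\ge2$ or $b\ge2$, it is divisible by $v_i$ or $v_{i+1}$.
In the one remaining case $w=3$ and $a=b=1$, and $p-v_i=v_{i+2}/2$ has norm one.

Comparing sums of points, we find the further relations
\begin{gather*}
Bo=Pc,\qquad Po=Bc,\qquad BT=PS=\mu PS,\\
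fo=gS,\qquad go=fT,\qquad fc=gT,\qquad gc=\mu fS,\\
n_1o=n_3c=n_2T=n_4S=\mu n_4S,\qquad n_2o=n_4c=n_3T=n_1S=\mu n_1S,\\
n_3o=n_1c=n_2S=n_4T,\qquad n_4o=n_2c=n_1T=\mu n_3S.
\end{gather*}
Hence $BT=PS=0$, and all products in the third line vanish.
So the eleven listed elements span $A_2$, and they form a basis.
The products $Bn_i$ and $Pn_i$ are found in the same way:
\begin{gather*}
Bn_1=Pn_3=gv_3,\qquad Pn_1=gv_2,\qquad Bn_3=fv_4,\\
Pn_2=Bn_4=fv_6,\qquad Bn_2=fv_5,\qquad Pn_4=gv_1.
\end{gather*}
This gives the table.
\end{proof}

\begin{lemma}\label{full4}
Let $s_1,s_2,a\in k\setminus\{0\}$ and $r_{12},r_{21}\in k$. The matrix
$$\begin{pmatrix}T+s_1S&a(B+r_{12}P)\\ a(B+r_{21}P)&T+s_2S\end{pmatrix}$$
is full if and only if, for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$,
\begin{equation}\label{three}
r_{ij}^2\ne1,\qquad r_{ij}(s_i+\mu s_j)\ne\mu+s_is_j,\qquad r_{ij}(\mu+s_is_j)\ne\mu s_i+s_j.
\end{equation}
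\end{lemma}

\begin{proof}
Write $A_n=A_n^+\oplus A_n^-$ for the even and odd parts.
Put $\ell_i=T+s_iS$ and $m_{ij}=B+r_{ij}P$.
Since $m_{ij}A_1^-=0$, the map $A_1^2\to A_2^2$ is the direct sum of the two maps
$$A_1^+\oplus A_1^-\to A_2^+\oplus A_2^-,\qquad(u,u')\mapsto(\ell_ju,\ am_{ij}u+\ell_iu').$$
By the table, $\ell_j$ maps $A_1^+$ onto $A_2^+=\langle q,z,z'\rangle$.
Its kernel has the basis
$$\mu S-s_jT,\qquad o,\qquad c,\qquad n_2-s_jn_4,\qquad\mu n_3-s_jn_1.$$
The space $A_2^-/\ell_iA_1^-$ has the basis $Bo,Bc,fS,gS$.
In this space $BS=PT=0$, $fT=-s_ifS$ and $gT=-s_igS$.
Multiplication by $m_{ij}$ sends the five kernel elements to
\begin{gather*}
0,\qquad Bo+r_{ij}Bc,\qquad Bc+r_{ij}Bo,\\
\bigl(\mu+s_is_j-r_{ij}(s_i+\mu s_j)\bigr)fS,\qquad\bigl(r_{ij}(\mu+s_is_j)-\mu s_i-s_j\bigr)gS.
\end{gather*}
These span the quotient exactly when \eqref{three} holds.
\end{proof}

Now consider
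$$\varphi=\begin{pmatrix}T+sS&B+rP\\ B&T+S\end{pmatrix},\qquad
\psi=\begin{pmatrix}T-\kappa S&\kappa B-rP\\ \kappa B&T-\mu S\end{pmatrix}.$$
The table and the equality $\kappa s=\mu$ give $\varphi\psi=\psi\varphi=0$.
The quantities occurring in Lemma \ref{full4} are as follows.
$$
\begin{array}{c|ccccc}
 &r_{12}&r_{21}&\mu+s_1s_2&s_1+\mu s_2&\mu s_1+s_2\\ \hline
\varphi&r&0&\mu+s&\mu+s&1+\mu s\\
\psi&-r/\kappa&0&\kappa(\mu+s)&-\kappa(1+\mu s)&-\kappa(\mu+s)\\
{}^t\varphi&0&r&\mu+s&\mu+s&1+\mu s
\end{array}
$$
For $\varphi$ and $\psi$, the conditions with $(i,j)=(2,1)$ hold because $\mu+s$ and $1+\mu s$ are non-zero.
The conditions with $(i,j)=(1,2)$ read $r^2\ne1$, $r\ne1$, $r^2\ne1$ for $\varphi$, and $r^2\ne\kappa^2$, $\kappa\ne1$, $r\ne\kappa$ for $\psi$.
So $\varphi$ and $\psi$ are full by \eqref{generic}.
On the other hand ${}^t\varphi$ is not full: the second condition with $(i,j)=(2,1)$ fails, as $r(1+\mu s)=\mu+s$.

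By Lemma \ref{full}, the periodic complex
$$\cdots\to A^2\xrightarrow{\varphi}A^2\xrightarrow{\psi}A^2\xrightarrow{\varphi}A^2\to\cdots$$
is acyclic, and its dual is exact at no place.
Four applications of Lemma \ref{lift} give the required complex over $R_4$.\qed

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(1)$ is Theorem \ref{positive}(a) and (b).

Suppose that (2) fails.
If $d=3$, then $k$ is not algebraic over a finite field, and $R_3$ fails \tac{} by Theorem \ref{negative}(1).
If $d\ge4$, take the toric ring $R_4[t_1,\dots,t_{d-4}]$.
It is faithfully flat over $R_4$, so the complex of Theorem \ref{negative}(2) extends to an acyclic complex over it whose dual is not acyclic.
\end{proof}

\begin{remark}
In both examples the modules $H^i(X^*)$ have finite length and are supported at the monomial maximal ideal.
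Hence the examples survive localization and completion there.
The periodic example also shows that the first assertion of Theorem \ref{positive}, and its cases (b) and (c), do not extend to dimension four.
We do not know whether case (d) extends to higher dimensions.
\end{remark}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor1}]
The first part is the argument of \cite[\S12]{Y}, which needs only \tac.
Suppose $\Ext^{>0}_R(M,R)=0$.
Splicing a projective resolution of $M^*$ with the dual of a projective resolution of $M$ gives an acyclic complex.
Its dual is acyclic by Theorem \ref{positive}.
This says that $M\cong M^{**}$ and $\Ext^{>0}_R(M^*,R)=0$.

For the second part, let $X$ be as in Theorem \ref{negative}(1), and put
$$M=\Cok\bigl((X^*)^{-1}\to(X^*)^0\bigr).$$
The part of $X^*$ in degrees at most zero resolves $M$.
So $\Ext^i_{R_3}(M,R_3)=H^i(X)=0$ for $i>0$.
The part of $X$ in negative degrees resolves $M^*$.
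Hence the cokernel of $M\to M^{**}$ is $H^1(X^*)$, which is not zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The first assertion combines Theorems \ref{positive}(b) and \ref{negative}(1).
Write $R_3=k[\Gamma]$.
Then $\FF_p[\Gamma]$ satisfies \tac{}, while $\FF_p(t)[\Gamma]$ does not.

The latter ring is also a localization of $R=\FF_p[t][\Gamma]$, and we claim that $R$ satisfies \tac.
Let $X$ be an acyclic complex of finitely generated projective $R$-modules, and let $\mathfrak n$ be a maximal ideal.
Since $R/\mathfrak n$ is finite, $\mathfrak n$ contains an irreducible polynomial $h\in\FF_p[t]$.
The ring $R/hR$ is $R_3$ over a finite field, so the dual of the acyclic complex $X/hX$ is acyclic.
Lemma \ref{reduce} now gives $H(X^*)_{\mathfrak n}=0$.
\end{proof}

\end{document}
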